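# Large samples from critical multitype Bienaymé–Galton–Watson trees: sharp thresholds for robustness to the sampling scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sample $k$ particles at time $T$ from a critical irreducible multitype Bienaymé–Galton–Watson tree. For fixed $k$ and finite variance, Angtuncio Hernández, Harris and Pardo showed that three sampling schemes share one limiting genealogy. We let $k$ grow with $T$, allow every scheme based on types, and work in total variation. With finite variance, at least two types and $k=o(T)$, the largest distance between two schemes has exact order $(k^2/T)\log(1+T/k^2)$. Robustness therefore holds precisely when $k=o(\sqrt T)$. We also find the exact range, which can be smaller, in which the genealogy is close to the universal limit, and we prove convergence of the colours along its branches. Finally, we give a necessary and sufficient condition for robustness under first moments alone.

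## 1. Introduction and main results

A continuous-time multitype Bienaymé–Galton–Watson (MBGW) process is a population of independent particles with types, or colours, in $[d]=\{1,\dots,d\}$. A particle of type $i$ lives for an exponential time of rate $\alpha_i>0$. It is then replaced by a *litter* distributed as $\mathbf L_i\in\mathbb Z_+^d$, with law $p_i$ and generating function $f_i$. Let $\mathbf Z_t$ be the vector of type counts at time $t$, let $N_t$ be the sum of its entries, and let $\underline Z_t$ be the smallest entry.

We write $\mathbb P_i$ for the law started from one particle of type $i$. We fix a root type $r$ and put $\mathbb P=\mathbb P_r$ and $\mathbb P_T=\mathbb P(\,\cdot\mid N_T>0)$. For $\boldsymbol\ell,\mathbf g\in\mathbb Z_+^d$ let $|\boldsymbol\ell|=\sum_m\ell_m$ and $\boldsymbol\ell^{\lfloor\mathbf g\rfloor}=\prod_m\ell_m(\ell_m-1)\cdots(\ell_m-g_m+1)$. We abbreviate $\sum_i\mathbb E[F(|\mathbf L_i|)]$ to $\mathbb E_*[F(L)]$, and use $\mathbb P_*$ similarly.

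Let $\mathbf M$ be the mean matrix and $\mathbf A=\mathrm{diag}(\boldsymbol\alpha)(\mathbf M-\mathbf I)$. Our standing assumption is

$$\mathbf M\text{ is finite and irreducible, and the process is non-simple and critical.}\tag{H}$$

Non-simple means that litters do not always have size one. Critical means that the Perron–Frobenius eigenvalue of $\mathbf A$ is $0$. Its left and right eigenvectors are normalised by $\boldsymbol\eta\cdot\mathbf 1=\boldsymbol\eta\cdot\boldsymbol\xi=1$. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the process.

The main theorem of [1] (Theorem 4 there) concerns a fixed sample size $k\ge2$ and $\mathbb E_*[L^2]<\infty$. It states that the following ways of choosing $k$ distinct particles at time $T$ give the same limiting genealogy:

1. uniform sampling;
2. uniform sampling given a configuration of types $\mathbf c=(c_1,\dots,c_k)$;
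3. sampling with probability proportional to a product of type weights.

Our aim is to determine how large $k$ may be for these conclusions to persist.

We allow more general schemes. Put $\Omega_k=\{\underline Z_T\ge k\}$, and let $\mathbf D(\mathbf c)$ be the vector of type counts of $\mathbf c$. A *sampling scheme* $\mathsf S$ conditions on an event which is determined by the census $(\mathbf Z_t)_{t\le T}$, contains $\Omega_k$, and is contained in $\{N_T>0\}$. It then chooses $\mathbf c$ with $\mathbf D(\mathbf c)\le\mathbf Z_T$, by any randomised rule depending on the census. Finally it samples uniformly among the $k$-tuples of distinct particles with types $\mathbf c$. The three schemes above, conditioned on being feasible, are of this form.

The *depth* of time $t$ is $T-t$. A *split* is a birth at which the ancestral lines of the sample, or *spines*, separate. The *genealogy* $G$ lists for each split its depth, the type of the parent, the litter, the new blocks of labels, and the colours of the children carrying them. This is the information in the events $\Delta_T(n)$ of [1]. In particular, the types of the sampled particles are not recorded. We view $G$ as a tree with a root edge, internal edges, and $k$ external edges ending at depth $0$.

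Let $P_{\mathsf S}$ be the law of $G$ under $\mathsf S$. We write $P_{\rm unif}$ and $P_{\mathbf c}$ for the first two schemes. With $\|\cdot\|$ the total variation distance, set

$$\mathcal D(k,T)=\sup_{\mathsf S,\mathsf S'}\|P_{\mathsf S}-P_{\mathsf S'}\|,\qquad \mathcal D_0(k,T)=\inf_\mu d^{-k}\sum_{\mathbf c\in[d]^k}\|P_{\mathbf c}-\mu\|.$$

The infimum is over all probability measures, so $\mathcal D_0\le \mathcal D$. Finally, let $H(z)=z\log(1+1/z)$.

**Theorem 1.** *Assume* (H) *and $\mathbb E_*[L^2]<\infty$. Then*
$$\mathcal D(k,T)\le CH(k^2/T)\qquad\text{for all }k\ge2,\ T\ge1.$$
*If $d\ge2$ and $k=k(T)=o(T)$, then $\mathcal D_0(k,T)\ge cH(k^2/T)$ for large $T$. If in addition $k^2/T\to\infty$, then $\mathcal D_0(k,T)\to1$.*

Thus all schemes agree asymptotically when $k\ll\sqrt T$. When $\sqrt T\ll k\ll T$, no single law approximates more than a vanishing fraction of the $P_{\mathbf c}$.

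We next describe the universal limit, on the time scale $T$. Put
$$\sigma=\tfrac12\sum_{i,a,b}\alpha_i\eta_i\,\partial_a\partial_bf_i(\mathbf 1)\,\xi_a\xi_b .$$
Draw $Y$ with density $ky^{k-1}(1+y)^{-k-1}$ on $(0,\infty)$. Given $Y=y$, draw $k-1$ independent depths with density
$$\varrho(s)=\frac{1+y}{T(1+ys/T)^2},\qquad 0\le s\le T.$$
Place $k$ leaves in a row, with these depths in the gaps. Two leaves have their common ancestor at the largest depth between them. Label the leaves uniformly at random. Independently at each split, choose the parent type $i$, the litter $\boldsymbol\ell$ and the colours $a,b$ of the left and right blocks with probability
$$\alpha_i\eta_i\,p_i(\boldsymbol\ell)\,\ell_a(\ell_b-\delta_{ab})\,\xi_a\xi_b/(2\sigma).$$
The resulting law $\nu_{k,T}$ is the limit found in [1].

For $s\ge0$, let $P^{(s)}_{\mathsf S}$ be the joint law of $G$ and of the colours of all spines during $[0,T-s]$. We define $\nu^{(s)}_{k,T}$ by running independent Markov chains with jump rates $A_{ab}\xi_b/\xi_a$ along the edges. Each chain starts from the colour at the top of its edge. On a non-external edge, it is conditioned to end at the type of the splitting parent. Set

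$$\omega(x)=\mathbb E_*[L^2(1\wedge xL)],\qquad R(k,T)=\frac1T\int_0^T\big(1\wedge k\,\omega(k/t)\big)\,dt .$$

**Theorem 2.** *Assume* (H) *and $\mathbb E_*[L^2]<\infty$. There is $\gamma>0$ such that, for every scheme and all $k\ge2$, $T\ge1$, $s\ge0$,*
$$\|P_{\mathsf S}-\nu_{k,T}\|\le CR(k,T),\qquad \|P^{(s)}_{\mathsf S}-\nu^{(s)}_{k,T}\|\le C\Big(R(k,T)+\frac k{\sqrt T}+ke^{-\gamma s}\Big).$$
*Conversely, for $k\ge3$,*
$$R(k,T)\le C\big(\|P_{\mathsf S}-\nu_{k,T}\|+H(k^2/T)\big).$$

Since $\omega$ is increasing and concave, $R\to0$ if and only if $k\,\omega(k/T)\to0$. For $d\ge2$ and $3\le k=o(T)$, the two theorems give $\sup_{\mathsf S}\|P_{\mathsf S}-\nu_{k,T}\|\asymp R(k,T)$ for large $T$.

With a third moment, the range of convergence is again $k=o(\sqrt T)$. If $\mathbb P_*(L>n)\asymp n^{-a}$ with $2<a<3$, it is only $k=o(T^{(a-2)/(a-1)})$. Between the two thresholds the genealogy is independent of the scheme but is not universal. Taking $s$ to be a large multiple of $\log T$ gives the convergence of the full coloured process, which was anticipated but not proved in [1].

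Our last result drops the second moment. Define

$$\Lambda(x)=\mathbb E_*\log(1+x^2L^2),\qquad \delta(k,T)=\mathbb E_T\big[1\wedge N_T\Lambda(k/N_T)\big],$$

and let $\varepsilon(x)=\mathbb E_*[L(1\wedge xL)]$ and $q_t=\sum_i\eta_i\mathbb P_i(N_t>0)$.

**Theorem 3.** *Assume* (H).

(a) *For all $k\ge2$ and $T>0$, $\ \mathcal D(k,T)\le C\delta(k,T)$.*

(b) *Let $d\ge2$, and let $k=k(T)$ satisfy $k/N_T\to0$ in $\mathbb P_T$-probability. Then $\mathcal D(k,T)\to0$ if and only if $\delta(k,T)\to0$. The latter already follows from $\max_{\mathbf c}\|P_{\mathbf c}-P_{\rm unif}\|\to0$.*

(c) *Suppose that*
$$\mathbb E_*[L;L>n]\le Cn^{-1}\mathbb E_*[L^2;L\le n]\quad\text{for large }n.\tag{F}$$
*Then, for $k,T\ge2$,*
$$\delta(k,T)\asymp\frac1T\int_0^T\big(1\wedge k\,\varepsilon(kq_t)\big)dt.\tag{1}$$
*In the setting of* (b), *$\mathcal D_0(k,T)\ge c\,\delta(k,T)$ for large $T$.*

Condition (F) holds under finite variance. It also holds if $\mathbb P_*(L>n)\asymp n^{-a}$ with $1<a<2$. Then $\delta\asymp H(k^a/T)$, and the threshold is $T^{1/a}$. If $\mathbb P_*(L>n)\asymp n^{-1}(\log n)^{-1-b}$ with $b>0$, then (F) fails, and part (b) with Lemma 2(c) below gives the threshold $T^{b/(1+b)}$.

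We have not proved the constant-factor lower bound of (c) without (F). Our lower bounds on $\mathcal D$ do not cover samples comparable in size to the whole population. They also use the colours recorded at splits. This is unavoidable in general, since the types could be independent labels on a single-type tree.

The upper bound on $\mathcal D$ comes from an exchange of subtrees which changes the sampled types and preserves the census. The exchange fails only for particles with a close relative in the sample. Conversely, the colours at a recent split reveal the sampled types. A split into $j$ blocks does so up to depth of order $\log j$, which explains the logarithm in $\Lambda$. Section 2 constructs the exchange and collects estimates on survival. Section 3 proves Theorems 3, 1 and 2.

### 1.1. Related literature

The single-type limit and its representation by a mixture of independent depths are due to Harris, Johnston and Roberts [8]; see also Lambert [11]. Harris, Johnston and Pardo [7] treated heavy tails. Exact multitype formulas appear in Johnston and Lambert [10] and in [1, 2]. We take from these works the spine formula and the representation of a fixed-size sample as a mixture.

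Scaling limits of critical genealogies with general types were obtained by Foutel-Rodier and Schertzer [6] and by Horton and Powell [9]. Baake et al. [4] study the types along an ancestral line, and Vatutin [15] the multitype process with infinite variance. These limit theorems do not compare schemes for growing samples.

Insensitivity to the sampling configuration is familiar from the strong-migration limit of Notohara [13], and our exchange is a form of Doeblin's coupling. Square-root thresholds for the sample size occur in the Wright–Fisher model [12] and in single-type supercritical trees [5].

## 2. Spines and exchanges of subtrees

### 2.1. The law of the spines

For $\mathbf x\in[0,1]^d$ let $u_t=u_t(\mathbf x)$ have entries $1-\mathbb E_i[(\mathbf 1-\mathbf x)^{\mathbf Z_t}]$. The backward equation is

$$\partial_tu_t=\mathbf Au_t-\Psi(u_t),\qquad \Psi_i(\mathbf y)=\alpha_i\big(f_i(\mathbf 1-\mathbf y)-1+(\mathbf M\mathbf y)_i\big).\tag{2}$$

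If children of type $a$ are marked independently with probability $y_a$, then $\Psi_i(\mathbf y)/\alpha_i$ is the mean of $(\text{number of marked children}-1)_+$. Since (H) forces $\mathbb P_*(L\ge2)>0$, we get $\boldsymbol\eta\cdot\Psi(y\mathbf 1)\asymp y\varepsilon(y)$ on $(0,1]$. The derivative $D\Psi$ is non-negative, bounded and increasing.

For $s\le t$ let $J(s,t)=J^{\mathbf x}(s,t)$ solve $\partial_tJ=(\mathbf A-D\Psi(u_t))J$ with $J(s,s)=\mathbf I$. Equivalently,
$$J(s,t)_{ab}=\mathbb E_a\big[Z^{(b)}_{t-s}(\mathbf 1-u_s)^{\mathbf Z_{t-s}-\mathbf e_b}\big].$$
Extinction is almost sure [3], and any finite sequence of births can occur arbitrarily quickly. Hence all entries of $u_t(\mathbf 1)$ are less than $1$ for $t>0$. For $s\ge1$, the matrix $\mathbf A-D\Psi(u_s)$ dominates the irreducible matrix $\mathbf A-D\Psi(u_1(\mathbf 1))$. Therefore, uniformly in $\mathbf x$,

$$0\le J(s,t)\le e^{(t-s)\mathbf A}\le C,\qquad J(s,s+1)_{ab}\ge c\quad(s\ge1).\tag{3}$$

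The spine formula (compare [2, 10]) reads

$$\mathbb E\Big[\sum_{\mathbf v}(\mathbf 1-\mathbf x)^{\mathbf Z_T-\mathbf D(\mathbf c)};\,G(\mathbf v)\in d\mathfrak g\Big]=\prod_{\rm splits}\alpha_ip_i(\boldsymbol\ell)\,\boldsymbol\ell^{\lfloor\mathbf g\rfloor}(\mathbf 1-u_s)^{\boldsymbol\ell-\mathbf g}\,ds\ \prod_{\rm edges}J(s,t)_{ab}.\tag{4}$$

The sum is over tuples of distinct particles with types $\mathbf c$. At a split of depth $s$, the vector $\mathbf g$ counts the new blocks of each colour. An edge runs from colour $a$ at depth $t$ to colour $b$ at depth $s$, with $b=c_h$ on the external edge of label $h$.

To see (4), note that a child carrying no spine and born at depth $s$ contributes an entry of $\mathbf 1-u_s$. This gives the factors at the splits. Between splits, a spine passes from a parent of type $a$ to a child of type $b$ with weight $\alpha_a\partial_bf_a(\mathbf 1-u_s)\,ds$, and each particle of type $a$ dies at rate $\alpha_a$. These are the coefficients of $\mathbf A-D\Psi(u_s)$. The same argument shows that the colour paths on different edges are independent, each weighted as in the expansion of $J$ as a sum over paths.

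We combine (4) with

$$\frac1{z^{\lfloor n\rfloor}}=\int_0^1\frac{x^{n-1}}{(n-1)!}(1-x)^{z-n}dx.\tag{5}$$

For the scheme $\mathbf c$, apply (5) to each sampled type, and put $x_m=0$ for the others. This produces an auxiliary random vector $\mathbf x$. Given $\mathbf x$, the genealogy and its colour paths have law proportional to (4). For uniform sampling, apply (5) to $N_T$, take $\mathbf x=x\mathbf 1$ and sum over $\mathbf c$. In that case, given the tree, $x$ is distributed as the $k$-th smallest of $N_T$ independent uniform variables.

### 2.2. Exchanging subtrees

On $\Omega_k$, draw an array $V=(v_{h,m})_{h\in[k],m\in[d]}$ whose $m$-th column is a uniform sample of $k$ particles of type $m$. For $v\in V$, let $S_v$ be the length of its external edge in the genealogy of all $dk$ particles.

**Proposition 1.** *There is $\gamma>0$ such that*
$$\mathcal D(k,T)\le3\,\mathbb P_T(\Omega_k^c)+\mathbb E_T\Big[1\wedge C\sum_{v\in V}e^{-\gamma S_v};\,\Omega_k\Big].$$
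*The same bound, increased by $Cke^{-\gamma s}$, holds for $\|P^{(s)}_{\mathsf S}-P^{(s)}_{\mathsf S'}\|$.*

*Proof.* Conditioning a scheme further on $\Omega_k$ changes its law by at most $\mathbb P_T(\Omega_k^c)$. On $\Omega_k$, let the two schemes choose $\mathbf c$ and $\mathbf c'$, independently of $V$ given the census. Then $(v_{h,c_h})_h$ and $(v_{h,c'_h})_h$ realise the two samples.

Call row $h$ *good* if there is a positive integer $j<s\wedge\min_mS_{v_{h,m}}$ such that the $d$ ancestors of the row at depth $j$ have the same type. Let $j_h$ be the least such integer. For the first assertion take $s=\infty$.

Suppose that all rows are good. In each row, exchange the subtrees growing after time $T-j_h$ from the ancestors of $v_{h,c_h}$ and $v_{h,c'_h}$. The particles of $V$ move with their subtrees. Each of these subtrees contains exactly one particle of $V$, so they are disjoint.

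Exchanged subtrees start at the same time from the same type. By the branching property, the exchange therefore preserves the measure $\mathbb E\sum_V$. It also preserves the census, and hence the probabilities of choosing $V$, $\mathbf c$ and $\mathbf c'$. Finally, it preserves the $j_h$. It is thus a measure-preserving involution of the event that all rows are good. It interchanges the two genealogies, together with their colours up to time $T-s$. The conditioned laws therefore differ by at most the probability that some row is not good.

Now condition on the auxiliary vector $\mathbf x$ of $V$, on its genealogy, and on the colours of its external edges at odd depths. The colours at even depths $j$ with $2\le j\le S_v-1$ are then independent. By (3), each equals $1$ with probability at least $c$. So row $h$ fails with probability at most $Ce^{-\gamma(s\wedge\min_mS_{v_{h,m}})}$. A union bound finishes the proof. ∎

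### 2.3. Survival and extinction times

Put $\chi(x)=\mathbb E_*[1\wedge(xL)^2]$, so that $c\chi(x)\le\Lambda(x)\le x\varepsilon(x)$. The function $\varepsilon$ is increasing and concave, with $\varepsilon(0+)=0$. Put
$$X(n)=n\Lambda(k/n),\qquad X(0)=0,\qquad \varphi=1\wedge X.$$
Both $F(n)=X(n)$ and $F(n)=n\chi(k/n)$ satisfy

$$a^{-1}\le F(an)/F(n)\le a\qquad(a\ge1).\tag{6}$$

In particular $\varphi$ is subadditive. Moreover,

$$1\wedge k^2/n\le C\big(1\wedge n\chi(k/n)\big)\le C\varphi(n)\qquad(n\ge1).\tag{7}$$

**Lemma 1.** *The following hold.*

(a) *$\mathbb P_i(N_t>0)\asymp q_t$ and $-q_t'\asymp q_t\varepsilon(q_t)$. For $t\ge2$, all entries of $-\partial_tu_t(\mathbf 1)$ have order $q_t\varepsilon(q_t)$.*

(b) *$q_t=e^{-o(t)}$. The function $1/\varepsilon(q_t)$ is non-decreasing and Lipschitz, and tends to infinity.*

(c) *Starting from any $n$ particles, $\underline Z_t<cnq_t$ has probability at most $Ce^{-cnq_t}$, for $t\ge1$.*

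*Proof.* A particle of any type has a descendant of any given type at time $1$ with probability at least $c$. This gives $\mathbb P_i(N_t>0)\asymp q_t$, and also $\mathbb P_i(Z_t^{(m)}>0)\ge cq_t$ for $t\ge1$. Chernoff's bound then gives (c).

By (2), $-q_t'=\boldsymbol\eta\cdot\Psi(u_t(\mathbf 1))\asymp q_t\varepsilon(q_t)$. The non-negative vector $\mathbf y_t=-\partial_tu_t(\mathbf 1)$ satisfies $\mathbf y_t=J^{\mathbf 1}(t-1,t)\mathbf y_{t-1}$. By (3), its entries are comparable for $t\ge2$. Part (b) follows from (a), from $q_t\to0$, and from $x\varepsilon'(x)\le\varepsilon(x)$. ∎

Write $n_t=1/q_t$ and $T_*=1/\varepsilon(q_T)$. Let $\vartheta$ be the time remaining from $T$ until extinction.

**Lemma 2.** *Let $T\ge2$.*

(a) *Given $\mathbf Z_T\neq\mathbf 0$, the variable $W=N_T/n_\vartheta$ satisfies $\mathbb P(W<w\mid\mathbf Z_T)\le Cw$ and $\mathbb P(W>w\mid\mathbf Z_T)\le e^{-cw}$.*

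(b) *Under $\mathbb P_T$, the variables $\vartheta/T_*$ are tight. Their densities are at most $C$, and are at least $c_K>0$ on $[0,K]$.*

(c) *Let $F=F_T$ satisfy* (6). *Then $F(N_T)\to0$ in $\mathbb P_T$-probability if and only if $z\mapsto F(n_{zT_*})$ tends to $0$ in Lebesgue measure on bounded intervals. The same criterion applies to the population at a time $T-o(T_*)$.*

(d) *$1\wedge(\log k)/T_*\le C\,\mathbb E_T[1\wedge k^2/N_T]$.*

*Proof.* We have $\mathbb P(\vartheta\le t\mid\mathbf Z_T)=(\mathbf 1-u_t(\mathbf 1))^{\mathbf Z_T}$, which gives (a). By Lemma 1, the density of $\vartheta$ under $\mathbb P_T$ has order $\varepsilon(q_{T+t})q_{T+t}/q_T$. Since $T_*\le1/\varepsilon(q_{T+t})\le T_*+Ct$, part (b) follows. Part (c) follows from (a), (b) and Lemma 1(b). For (d), note that $q_t\ge k^{-2}$ at $t=c\log k$. Hence $\mathbb P_T(\vartheta\le c\log k)\le\mathbb E_T[e^{-cN_T/k^2}]$, and we apply (b). ∎

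The next lemma says that the end of the process is nearly stationary.

**Lemma 3.** *There is $a>0$ with the following property for large $T$. Let $j\ge1$ be an integer, and let $t$ and $t+j$ lie within $aT_*$ of $T$. If $F\ge0$ is a functional vanishing on the zero path, then*
$$\max_i\mathbb E_iF\big((N_{t+u})_{u\ge0}\big)\le C\,\mathbb EF\big((N_{t+j+u})_{u\ge0}\big).$$
*Moreover, $\mathbb E\varphi(N_{T+j})\le C\,\mathbb E\varphi(N_T)$ for all integers $j$ with $|j|\le aT_*$.*

*Proof.* Restrict the right side to the event that exactly one particle at time $j$ has descendants at time $t+j$. This gives $\sum_iJ^{\mathbf 1}(t,t+j)_{ri}\,\mathbb E_iF$. The entries of $J^{\mathbf 1}(t,t+j)$ are mutually comparable by (3), and this matrix maps $\mathbf y_t$ to $\mathbf y_{t+j}$. For small $a$, Lemma 1 shows that the entries of both vectors have order $q_T\varepsilon(q_T)$. So the entries of the matrix have order $1$.

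This proves the first claim, and the second for $j<0$. For $j>0$, subadditivity gives $\mathbb E\varphi(N_{T+j})\le\mathbb E[N_{j+1}]\max_i\mathbb E_i\varphi(N_{T-1})$, and the first claim applies. ∎

## 3. Proof of the main results

### 3.1. Proof of Theorem 3(a)

For bounded $T$ we have $\delta\ge c$, since the root may live until $T$. So let $T$ be large. By Lemma 1(c), (7) and Lemma 3,
$$\mathbb P(\Omega_k^c,\,N_T>0)\le C\,\mathbb E\varphi(N_{T-1})\le C\,\mathbb E\varphi(N_T).$$
It remains to bound the second term in Proposition 1.

Let $s_*$ be the largest power of two not exceeding $aT_*/4$. Edges longer than $s_*$ contribute at most $1\wedge Cke^{-\gamma s_*}\le C(1\wedge(\log k)/T_*)$. This is at most $C\delta$ by Lemma 2(d) and (7).

For $s=1,2,4,\dots,s_*$, let $\Sigma_s$ be the sum of $e^{-\gamma S_v}$ over those $v$ with $S_v\in(s/2,s]$; for $s=1$ use $[0,1]$. Let $j\in[s,2s)$ be an integer. We claim that, on $\{N_{T-j}=n\}$ with $n\ge1$,

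$$\mathbb E[1\wedge\Sigma_s;\,\Omega_k\mid\mathbf Z_{T-j}]\le F_s(n):=Csn\,\chi(e^{-\gamma s/8}k/n)+Ce^{-\gamma s/4}k/n.\tag{8}$$

Indeed, $q_j\ge ce^{-\gamma s/8}$ by Lemma 1(b). The event $\{\underline Z_T<cnq_j\}$ has probability at most $C/(nq_j)$, and always $\Sigma_s\le Cke^{-\gamma s/2}$. This event accounts for the second term.

Off this event, a given pair of particles belongs to $V$ with probability at most $(k/(cnq_j))^2$. Each $v$ counted in $\Sigma_s$ belongs to a pair in $V$ descending from two different children of one litter born at depth at most $s$. A litter $\boldsymbol\ell$ has on average at most $C|\boldsymbol\ell|^2$ such pairs of descendants at time $T$. By the subadditivity and concavity of $z\mapsto1\wedge z$, it contributes at most $1\wedge C(e^{-\gamma s/8}k|\boldsymbol\ell|/n)^2$. Births occur at mean rate at most $Cn$, and (8) follows.

Call $n$ *saturated* if $X(n)\ge1\wedge\Lambda(1)$. An unsaturated $n\ge1$ exceeds $k$. Since $\int_0^\infty\chi(e^{-\gamma u/8}x)\,du\le C\Lambda(x)$, such an $n$ satisfies
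$$\sum_sF_s(n)\le CX(n)\le C\varphi(n).$$

Let $B$ be the event that, for one of our values of $s$, the size $N_{T-j}$ is saturated for at least half of the integers $j\in[s,2s)$. Off $B$, for every $s$,
$$1\le\frac2s\sum_{s\le j<2s}\mathbf 1\{N_{T-j}\text{ is unsaturated}\}.$$
So (8) and Lemma 3 give
$$\mathbb E\Big[1\wedge\sum_s\Sigma_s;\,\Omega_k\cap B^c\Big]\le C\,\mathbb E\Big[\sum_sF_s(N_T);\,N_T\ge1\text{ is unsaturated}\Big]\le C\,\mathbb E\varphi(N_T).$$

To bound $\mathbb P(B)$ we use Calderón's transference argument. For $1\le i\le s_*$, let $B_i$ be the event $B$ with $T+i$ in place of $T$, keeping the same $k$ and $s_*$. Lemma 3 gives $\mathbb P(B)\le C\,\mathbb P(B_i)$. On $B_i$, the point $i$ ends an interval of integers in which at least a quarter of the points $j$ have $N_{T+j}$ saturated. The discrete Hardy–Littlewood maximal inequality yields
$$\sum_{i=1}^{s_*}\mathbf 1_{B_i}\le C\,\#\{-2s_*\le j\le s_*:\ N_{T+j}\text{ is saturated}\}.$$
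By Lemma 3 the right side has mean at most $Cs_*\mathbb E\varphi(N_T)$. Hence $\mathbb P(B)\le C\,\mathbb E\varphi(N_T)$. Dividing by $\mathbb P(N_T>0)$ completes the proof. ∎

### 3.2. Short external edges

Throughout the lower bounds in Sections 3.2–3.4, $d\ge2$ and $k/N_T\to0$ in $\mathbb P_T$-probability. By Lemmas 1 and 2, the same holds at time $T-1$. Also $\mathbb P(N_{T-1}>0)\sim\mathbb P(N_T>0)$ and $\mathbb P_T(\Omega_k)\to1$.

Let $\mathbf c$ be uniform on $[d]^k$ and independent of the tree. Give the particles at time $T$ independent uniform marks in $[0,1]$. On $\{\mathbf Z_T\ge\mathbf D(\mathbf c)\}$, sample the $D_m(\mathbf c)$ particles of type $m$ with the smallest marks, in random order.

Fix $\theta\le1/2$. A label $h$ is *short* if its external edge has length at most $\theta$. It is then *faithful* if the colour at the top of this edge is $c_h$. Let $E_\theta$ be the event that the sample exists and has a short label. Let $U$ be the fraction of short labels which are not faithful, with $U=0$ off $E_\theta$. A *family* is the progeny of one particle alive at time $T-1$.

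**Lemma 4.** *There is $n_0$ such that, on $\{N_{T-1}=n\}$ with $n\ge n_0k$,*
$$\mathbb P(E_\theta\mid\mathbf Z_{T-1})\ge c\Big(1\wedge\theta n\,\mathbb E_*\big[1\wedge(kL/n)^2;\,L\le n\big]\Big).$$

*Proof.* Put $k_0=\lfloor(k-2)/(4d)\rfloor$ and $x=k/(K_1n)$, with $K_1$ a large constant. Call a particle *low* if its mark is at most $x$. Call a family *paired* if it contains two low siblings born after $T-\theta$, and at most $k_0$ other low particles.

Fix a type $i$. With probability at least $c$, a family has at most $C$ members at time $T-\theta$, one of which has type $i$. That particle produces the litter $\boldsymbol\ell$ before $T$ with probability at least $c\theta p_i(\boldsymbol\ell)$. If $2\le|\boldsymbol\ell|\le n$, two of the children are alive at $T$ and low with probability at least $c(1\wedge x|\boldsymbol\ell|)^2$.

Given the first two such children, the mean number of other low members of the family is at most $Cxn$. This is at most $(k_0+1)/4$ for large $K_1$. So, for large $n_0$, the probability $\pi_f$ that family $f$ is paired satisfies
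$$c\theta\,\mathbb E_*[1\wedge(kL/n)^2;\,L\le n]\le\pi_f\le Cx\le1/8.$$

Choose a set of families for which $\sum\pi_f$ is at most $1/4$ and at least the bound in the lemma. For $f$ in this set, consider the event that:

- $f$ is the only paired family in the set;
- the other $n-1$ families contain at most $k_0$ low particles in total;
- they contain at least $k$ particles of each type.

These events are disjoint. By independence, Markov's inequality and Lemma 1(c), they have probabilities at least $\pi_f/4$. Given one of them, with probability at least $c$ the entries $c_1,c_2$ are the types of the two siblings, and each type occurs at least $2k_0$ times among $c_3,\dots,c_k$. Then all low particles are sampled, and $E_\theta$ occurs. ∎

**Lemma 5.** *There is $K_0$ such that, for $K\ge K_0$,*
$$\mathbb EU\le CK\theta\,\mathbb P(E_\theta)+C\theta\,\mathbb E\big[\varepsilon(1/(KN_{T-1}));\,N_{T-1}>0\big].$$

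*Proof.* Given the tree, a tuple with type counts $\mathbf D$ is sampled with probability $d^{-k}/\mathbf Z_T^{\lfloor\mathbf D\rfloor}$. Suppose that $h$ is short. Let $w$ be the child at the top of its external edge, and let $a$ be its type. Remove the subtree of $w$. What remains determines $G$, the type counts $\mathbf Z^\circ$ of the remaining particles at time $T$, and the type counts $\mathbf D^\circ$ of the other labels.

If $w$ lives until $T$, which has probability at least $c$, the tuple has weight
$$d^{-k}\big/\big((Z^\circ_a+1)(\mathbf Z^\circ)^{\lfloor\mathbf D^\circ\rfloor}\big).$$
For $b\ne a$, the particle $w$ has on average at most $C\theta$ descendants of type $b$ at time $T$. Choosing one of them gives weight at most the same expression with $Z_b^\circ$ in place of $Z^\circ_a$.

Divide by the number of short labels, which is a function of $G$, integrate over the remainder, and sum over $h$. With $Q=N_T/(1+\underline Z_T)$, we obtain
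$$\mathbb EU\le C\theta\,\mathbb E[Q;\,E_\theta].$$
It now suffices to show that $\mathbb E[Q;\,Q>K]\le C\varepsilon(1/(Kn))$, given $\mathbf Z_{T-1}$ with $N_{T-1}=n$.

Let $N^f$ be the size at time $T$ of family $f$. By (2) and variation of constants, $x\,\mathbb E_iN_1-u_1(x\mathbf 1)_i\le Cx\varepsilon(x)$ for $x\le1$. This implies
$$\mathbb E[N^f(1\wedge xN^f)]\le C\varepsilon(x)\qquad(x>0).$$
Let $y$ exceed a large multiple of $n$. The sum $N'=\sum_fN^f\mathbf 1\{N^f\le y\}$ has mean at most $y/2$, so
$$\mathbb E[N';\,N'>y]\le4\,\mathrm{Var}(N')/y\le Cn\varepsilon(1/y).$$
Also $\mathbb E[N_T;\,N^f>y]\le C\varepsilon(1/y)$ for each $f$. Hence $\mathbb E[N_T;\,N_T>y]\le Cn\varepsilon(1/y)$. Taking $y=cKn$ gives the required bound on $\{\underline Z_T\ge cn\}$.

On the complement, $Q\le nN^f$ for the largest family $f$. The families other than a given one have fewer than $cn$ particles of some type with probability at most $Ce^{-cn}$. So the complement contributes at most
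$$Cn^2e^{-cn}\varepsilon(n/K)\le Cn^4e^{-cn}\varepsilon(1/(Kn)).\qquad∎$$

Let $\phi_{\mathbf c}(G)$ be the fraction of short labels which are faithful, minus $1/d$. Set it to $0$ if there is no short label. Its average over $\mathbf c$ vanishes for every $G$, and its range has length at most $1$. Therefore
$$\mathcal D_0\ge d^{-k}\sum_{\mathbf c}\int\phi_{\mathbf c}\,dP_{\mathbf c}\ge\frac{\frac12\mathbb P(E_\theta)-2\,\mathbb EU}{\mathbb P(N_T>0)}$$
for large $T$. If $K\ge K_0$ and $K\theta$ is below a small constant, Lemma 5 gives

$$\mathcal D_0\ge\frac{\mathbb P(E_\theta)}{4\,\mathbb P(N_T>0)}-C\theta\,\mathbb E_{T-1}\big[\varepsilon(1/(KN_{T-1}))\big].\tag{9}$$

### 3.3. Proof of Theorem 3(c) and Theorem 1

Almost everywhere, $\varepsilon'(x)=\mathbb E_*[L^2;L\le1/x]$. So (F) says that $\varepsilon(x)\le Cx\varepsilon'(x)$ for small $x$. It follows that, for some $\beta>0$ and all $x\le1\le a$,
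$$\varepsilon(x/a)\le Ca^{-\beta}\varepsilon(x),\qquad \Lambda(x)\asymp x\varepsilon(x),\qquad 1/\varepsilon(q_t)\asymp1+t.$$
Thus $\varphi(n)\asymp1\wedge k\varepsilon(k/n)$ for $n\ge1$, and the right side is non-increasing in $n$. Lemma 2(a) gives $\delta\asymp\mathbb E_T[1\wedge k\varepsilon(kq_\vartheta)]$. Lemma 2(b) then gives (1).

We next check that

$$\mathbb P_T(N_T<n_0k)=o(\delta).\tag{10}$$

Define $t_n$ by $q_{t_n}=1/n$, so that $t_n\asymp1/\varepsilon(1/n)$ for $n\ge2$. The left side of (10) tends to $0$. It is also at most $C\,\mathbb P_T(\vartheta\le t_k)\le Ct_k/T$. Along a subsequence with $k$ bounded, (1) gives $\delta\ge c(\log T)/T$. Along a subsequence with $k\to\infty$, it gives $\delta\ge c(1\wedge t_{k^2}/T)$, and $t_{k^2}/t_k\to\infty$. This proves (10). The same proof applies at time $T-1$, and $\delta(k,T-1)\asymp\delta(k,T)$ by (1).

Under (F), the bound in Lemma 4 is at least $c\theta\varphi(n)$. By (10), the first term in (9) is then at least $c\theta\delta$. Since $\varepsilon(1/(Kn))\le CK^{-\beta}\varphi(n)$, the second term is at most $CK^{-\beta}\theta\delta$. Choose $K$ large and then $\theta$ small. This proves Theorem 3(c). ∎

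Under finite variance, $\varepsilon(x)\asymp1\wedge x$ and $q_t\asymp1/(1+t)$. So (1) becomes $\delta\asymp H(k^2/T)$. By Lemma 2(c), $k/N_T\to0$ in probability exactly when $k=o(T)$. This proves the two inequalities of Theorem 1.

Suppose in addition that $k^2/T\to\infty$. Fix a small $\theta$, and work under $\mathbb P_{T-1}$. In the proof of Lemma 4 we have $\sum_f\pi_f\ge c\theta k^2/N_{T-1}$, the sum being over all families. So the number of paired families tends to infinity in probability.

By the weak law of large numbers, $N_T\le CN_{T-1}$ with probability tending to one. For large $K_1$ there are then, with probability tending to one, at most $k/(2d)$ low particles, and all of them are sampled. Hence the number of short labels tends to infinity in probability.

Fix $j$, and consider the event that there are at least $j$ short labels, of which at least three quarters are faithful. By Lemma 5, its $P_{\mathbf c}$-probability, averaged over $\mathbf c$, is at least $1-C\theta-o(1)$. By Chebyshev's inequality, its averaged probability under any fixed law $\mu$ is at most $C/j$. Letting $j\to\infty$ and $\theta\to0$ completes the proof of Theorem 1. ∎

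### 3.4. Proof of Theorem 3(b)

Sufficiency is part (a). For necessity, suppose that $\max_{\mathbf c}\|P_{\mathbf c}-P_{\rm unif}\|\to0$, while $\delta\ge c$ along a sequence of times. In this subsection constants may depend on the sequence, and we pass freely to subsequences. Since $X(n)\le k\varepsilon(k/n)$ and $N_T\to\infty$ in probability, we must have $k\to\infty$.

*Step 1: splits at bounded depth.* Apply (9) with $K=K_0$ and a fixed small $\theta$. Its last term tends to zero, and $n\,\mathbb P_*(L>n)\to0$. So Lemmas 4 and 2(c) give

$$N_T\,\chi(k/N_T)\to0\quad\text{in }\mathbb P_T\text{-probability}.\tag{11}$$

By (7) and Lemma 2(d), $\log k=o(T_*)$.

*Step 2: a good range of population sizes.* By Lemma 2(c), there is $K$ such that $\{t\le KT_*:X(n_t)\ge c\}$ has measure at least $cT_*$. By (11), there is $\rho_T\to0$ such that
$$\mathcal E=\{t\le(K+1)T_*:\ n_t\chi(k/n_t)>\rho_T\}$$
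has measure $o(T_*)$. By the Hardy–Littlewood inequality, we can choose $t\le KT_*$ with $X(n_t)\ge c$ such that $\mathcal E$ fills less than half of $[t,t+u]$, for every $0<u\le T_*$.

Each interval $[t+u/2,t+u]$ thus contains a point outside $\mathcal E$. The derivative of $\log n_t$ is comparable to a non-increasing function, so $n_{t+u/2}/n_t\ge(n_{t+u}/n_t)^b$ for a constant $b>0$. Consequently
$$\chi(k/z)\le\frac{\rho_T}{n_t}\Big(\frac{n_t}z\Big)^b\qquad(n_t\le z\le n_{t+T_*}).$$
Since $x\Lambda'(x)\le2\chi(x)$, integration gives $n_t\Lambda(k/n_{t+T_*})\ge X(n_t)-C\rho_T\ge c$.

Put $V_T=1+T_*\varepsilon(q_{t+T_*/2})$. For $t'\in[t+T_*/2,t+T_*]$ we have $n_{t'}/n_t\ge cV_T$. Hence
$$X(n_{t'})\ge cV_T,\qquad\varepsilon(1/n_{t'})\le V_T/T_*.$$

Choose a constant $\Gamma\ge\max_i\alpha_i$ such that $|J^{\mathbf x}(0,s)^{-1}|\le Ce^{\Gamma s}$ for all $\mathbf x$ and $s$. Let $K_2\ge2$ be a large constant, specified in Step 4, and let $a_0>0$ be small in terms of $\Gamma$ and $K_2$. Put
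$$s_0=a_0(\log k)/V_T,\qquad T_1=T-K_2s_0.$$
Then $T-T_1=o(T_*)$. Apply Lemma 2 at time $T_1$, and enlarge $\rho_T\to0$ if necessary. With $\mathbb P_{T_1}$-probability at least $c$, the size $n=N_{T_1}$ satisfies

$$n\ge k^2,\qquad n\chi(k/n)\le\rho_T,\qquad X(n)\ge cV_T,\qquad s_0\,\varepsilon(1/n)\le\rho_T.\tag{12}$$

*Step 3: a large split.* Choose $s_1\to\infty$ with $s_1\rho_T\to0$ and $s_1\le\log k$. Put $j(s)=\lceil e^{6\Gamma s}\rceil$. Let $B$ be the set of genealogies for which, at some depth $s\ge s_1$, both of the following hold:

- a split of depth $s$ creates at least $j(s)$ singleton blocks of one colour;
- at least $j(s)$ external edges have length at least $K_2s$.

We show that

$$d^{-k}\sum_{\mathbf c}P_{\mathbf c}(B)\ge c.\tag{13}$$

Condition on a state at time $T_1$ satisfying (12). The function $I(s)=n\,\mathbb P_*(kL/n\ge e^{8\Gamma s})$ is non-increasing. It satisfies
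$$I(0)\le\rho_T,\qquad X(n)\le C\rho_T+C\int_0^\infty I(s)\,ds.$$
The part of the integral beyond $(\log k)/(8\Gamma)$ is at most $C\,\mathbb E_*[L;L>n]=o(1)$. By (12) and monotonicity, $\int_0^{s_0}I\ge c$. Hence $s_0>s_1$ and $\int_{s_1}^{s_0}I\ge c$.

Let $1\le u\le K_2s_0$ and $y=K/n$, with $K$ now an arbitrary fixed number. By (2) and (12), all entries of $u_u(y\mathbf e_m)$ are at least $cy-Cuy\varepsilon(y)\ge cy/2$ for large $T$. The exponential Markov inequality, with $K$ large, shows that $\underline Z_{T_1+u}\ge cn$ with probability $1-o(1)$, uniformly in $u$.

Call a litter $\boldsymbol\ell$ born at depth $s\in[s_1,s_0]$ *large* if $k|\boldsymbol\ell|/n\ge e^{8\Gamma s}$. The compensator of the number of large litters is at least
$$c\int_{s_1}^{s_0}(\underline Z_{T-s}/n)\,I(s)\,ds.$$
This is at least $c$ with probability $1-o(1)$. So a large litter occurs with probability at least $c$.

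Now call a particle low if its mark is at most $k/(ns_1)$. The mean number of low particles is $o(k)$. Also $\Omega_k$ holds with probability $1-o(1)$, by Lemma 1(c) and $n\ge k^2$. So with probability $1-o(1)$ the sample exists and contains every low particle.

Consider the first large litter, and its children of the most frequent type. The number of these which live until $T$ and are low is binomial, with mean at least $e^{7\Gamma s}/(ds_1)\gg j(s)$. The number of low particles alive throughout $[T_1,T]$ is a sum of independent indicators, with mean at least $ke^{-\Gamma K_2s_0}/s_1\ge\sqrt k\gg j(s_0)$. Thus $B$ occurs with conditional probability at least $c$, which proves (13).

*Step 4: the large split detects the types.* On $B$, take the most recent split as in its definition, with depth $s$, and put $j=j(s)$. By a fixed rule depending only on $G$, form $j$ disjoint pairs $(h,h')$. Here $h$ is a singleton of this split with the common colour, say $a$, and $h'$ has an external edge of length at least $K_2s$.

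Let $N(m,m')$ count the pairs with $(c_h,c_{h'})=(m,m')$. Let $B'$ be the event that $G\in B$ and, for all $m\ne m'$,
$$N(m,m')\ge j/(2d^2),\qquad|N(m,m')-N(m',m)|\le j^{2/3}.$$
Suppose first that $\mathbf c$ is uniform and $G\sim P_{\rm unif}$ is independent of it. Then $B'$ has probability $P_{\rm unif}(B)-o(1)$. This is at least $c$, by (13) and our assumption.

Suppose instead that $\mathbf c$ is uniform and $G\sim P_{\mathbf c}$. By (4) and (5), the joint density of $(\mathbf c,\mathbf x,G)$ depends on $\mathbf c$ only through $\mathbf D(\mathbf c)$ and the factors of the external edges. Condition on $\mathbf x$, on $G$, on the unordered types in each pair, and on all other types. The orders within the pairs are then independent. The odds of $(m,m')$ against $(m',m)$ are
$$\frac{\pi(m)\,\pi_{h'}(m')}{\pi(m')\,\pi_{h'}(m)},$$
where $\pi$ is row $a$ of $J(0,s)$ and $\pi_{h'}$ is a row of $J(s,S)J(0,s)$, for some $S\ge K_2s$.

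By Birkhoff's contraction theorem [14, Chapter 3], the rows of a product of $n$ matrices with entries in $[c,C]$ are proportional up to factors $1+O(e^{-cn})$. In view of (3), we can therefore fix $K_2$ with the following property. Each $\pi_{h'}$ is proportional to $\boldsymbol\lambda J(0,s)$ up to factors $1+O(e^{-2\Gamma s})$, where the row vector $\boldsymbol\lambda$ has entries in $[c,1]$ and does not depend on $h'$.

Since $d\ge2$, the vector $\boldsymbol\lambda$ is at distance at least $c$ from the line spanned by $\mathbf e_a$. So $\boldsymbol\lambda J(0,s)$ is at distance at least $ce^{-\Gamma s}$ from the line spanned by $\pi$. Both vectors have positive bounded entries. Hence there are $m\ne m'$, depending only on $(\mathbf x,G)$, for which the odds are at least $1+ce^{-\Gamma s}$ in every pair.

If at least $j/d^2$ pairs have the types $\{m,m'\}$, then $N(m,m')-N(m',m)$ has conditional mean at least $cj^{5/6}$ and variance at most $j$. So $B'$ now has probability $o(1)$. But the two laws of $(\mathbf c,G)$ are within $\max_{\mathbf c}\|P_{\mathbf c}-P_{\rm unif}\|=o(1)$ of each other. This contradiction completes the proof. ∎

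### 3.5. Asymptotic formulas under finite variance

From now on $\mathbb E_*[L^2]<\infty$, and $d\ge1$ is arbitrary. Note that $\omega(x)\ge c(1\wedge x)$. Choose $\kappa>0$ with $e^{t\mathbf A}=\boldsymbol\xi\boldsymbol\eta^\top+O(e^{-\kappa t})$. For $x>0$ put $b_t=x/(1+\sigma xt)$.

**Lemma 6.** *Let $\mathbf B_t$ be continuous matrices with $|\mathbf B_t|\le Cb_t$. Let $\Phi$ solve $\partial_t\Phi=(\mathbf A-\mathbf B_t)\Phi$ with $\Phi(s,s)=\mathbf I$. For sufficiently small $x$,*
$$\Phi(s,t)=\exp\Big(-\int_s^t\boldsymbol\eta\cdot\mathbf B_z\boldsymbol\xi\,dz\Big)\Big(\boldsymbol\xi\boldsymbol\eta^\top+O(x+e^{-\kappa(t-s)})\Big).$$

*Proof.* Subtracting a multiple of the identity from $\mathbf B_t$, we may assume that $\boldsymbol\eta\cdot\mathbf B_t\boldsymbol\xi=0$. Write a column of $\Phi$ as $a_t\boldsymbol\xi+\mathbf w_t$ with $\boldsymbol\eta\cdot\mathbf w_t=0$. Let $m_t$ be the supremum of its norm over $[s,t]$.

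We have $|a_t'|\le Cb_t|\mathbf w_t|$. Since $b_z\le b_t(1+\sigma x(t-z))$ for $z\le t$, variation of constants gives $|\mathbf w_t|\le Ce^{-\kappa(t-s)}+Cb_tm_t$. As $\int_0^\infty b_t^2\,dt=x/\sigma$, it follows that $|a_t-a_s|\le Cx(1+m_t)$. For small $x$ this forces $m_t\le C$, and the lemma follows. ∎

**Lemma 7.** *There is $x_0>0$ such that, for $\mathbf x=x\mathbf 1$ with $x\le x_0$, all entries of $u_t$ have order $b_t$, and*
$$J(s,t)_{ab}=\xi_a\eta_b\,(b_t/b_s)^2\big(1+O(\omega(x)+e^{-\kappa(t-s)})\big).$$
*Moreover, with $\bar\omega=T^{-1}\int_0^T\omega(1/t)\,dt$, we have $\mathbb P(N_T>0)=\xi_r(\sigma T)^{-1}(1+O(\bar\omega))$ for $T\ge1$.*

*Proof.* The derivative $D\Psi$ is Lipschitz and vanishes at $\mathbf 0$. By Taylor's formula,
$$\psi(v):=\boldsymbol\eta\cdot\Psi(v\boldsymbol\xi)=\sigma v^2(1+O(\omega(v))).$$
Put $v_t=\boldsymbol\eta\cdot u_t$ and $\mathbf w_t=u_t-v_t\boldsymbol\xi$. By (2), $0\le-v_t'\le Cv_t^2\le Cxv_t$. So for small $x$, variation of constants gives $|\mathbf w_t|\le C(xe^{-\kappa t}+v_t^2)$.

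Now $v_t'=-\psi(v_t)+O(v_t|\mathbf w_t|)$. Hence $(1/v_t)'=\sigma+O(\omega(x)+e^{-\kappa t/2})$, and $v_t=b_t(1+O(\omega(x)))$. This gives $u_t\asymp b_t$ for $t$ beyond a constant. For smaller $t$ we use $(u_t)_i\ge xe^{-\alpha_it}$.

Next take $\mathbf B_t=D\Psi(u_t)$. Then
$$\boldsymbol\eta\cdot\mathbf B_t\boldsymbol\xi=\psi'(v_t)+O(|\mathbf w_t|)=-\frac d{dt}\log\psi(v_t)+O(|\mathbf w_t|),$$
and $\int_0^\infty|\mathbf w_t|\,dt\le Cx$. The exponential in Lemma 6 therefore equals
$$e^{O(x)}\psi(v_t)/\psi(v_s)=(b_t/b_s)^2(1+O(\omega(x))).$$

Finally, since $q_t\asymp1/(1+t)$, the same argument gives $u_t(\mathbf 1)=q_t\boldsymbol\xi+O(q_t^2)$ and $(1/q_t)'=\sigma+O(\omega(q_t))$. Integration proves the last claim. ∎

Let $P$ be the joint law of $(G,x)$ under uniform sampling. Let $\nu$ be the joint law of $(G,x)$ under $\nu_{k,T}$, with $x=Y/(\sigma T)$. Write $|e|$ for the length of an edge $e$.

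**Lemma 8.** *On binary genealogies with $x\le x_0$,*

$$\frac{dP}{d\nu}=\frac{\xi_r}{\sigma T\,\mathbb P(N_T\ge k)}\prod_{\rm splits}(\mathbf 1-u_s)^{\boldsymbol\ell-\mathbf g}\prod_e\big(1+O(\omega(x)+e^{-\kappa|e|})\big),\tag{14}$$

*where all factors are non-negative. Moreover, for every $x$,*

$$\mathbb E_\nu\Big[\sum_ee^{-\kappa|e|}\,\Big|\,x\Big]\le C(kx+k^2/T).\tag{15}$$

*Proof.* A labelled binary tree has $2^{k-1}$ planar embeddings. So $\nu$ has density
$$\frac{y^{k-1}\,dy}{(k-1)!\,(1+y)^2}\prod_{\rm splits}\frac{\alpha_i\eta_ip_i(\boldsymbol\ell)\,\boldsymbol\ell^{\lfloor\mathbf g\rfloor}\boldsymbol\xi^{\mathbf g}}{\sigma T(1+ys/T)^2}\,ds.$$
Insert Lemma 7 into (4) and (5). The factors $(b_t/b_s)^2$ telescope to $(1+y)^{-2}\prod_{\rm splits}(1+ys/T)^{-2}$. This gives (14).

For (15), note that $\varrho\le(1+y)/T$. The root edge and the external edges therefore contribute at most $Ck(1+y)/T$.

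An internal edge joins a depth $s$ in the row to a larger depth, with only smaller depths in between. Let $F$ be the distribution function of $\varrho$, so that $1-F(s)=(1-s/T)/(1+ys/T)$. Since $\varrho$ is decreasing, the internal edge above a given depth $s$ contributes at most
$$\frac{2\varrho(s)}\kappa\sum_{n<k}F(s)^n.$$
For $s\le T/2$, bound the sum by $1/(1-F(s))$; the contribution is at most $C(1+y)/T$. For $s>T/2$, bound it by $k$; the contribution is at most $Ck/T$. Summing over the $k-1$ depths proves (15). ∎

### 3.6. Proof of Theorem 2

We have $H(k^2/T)\le CR$. So by Theorem 1, Proposition 1 and the estimate of Section 3.1, it is enough to treat uniform sampling. We write $H$ for $H(k^2/T)$.

*The upper bound.* For $x\le x_0$, (14) and Lemma 7 give

$$1-\frac{dP}{d\nu}\le C\Big(\bar\omega+k\omega(x)+\sum_{\rm splits}(1\wedge x|\boldsymbol\ell|)+\sum_ee^{-\kappa|e|}\Big).\tag{16}$$

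Under $\nu$, given $x$, each term $1\wedge x|\boldsymbol\ell|$ has mean of order $\omega(x)$. The density of $Y$ is at most $k/y^2$, and has this order for $y\ge k$. The substitution $t=kT/y$ therefore gives

$$\mathbb E_\nu[1\wedge k\omega(x)]\le CR,\qquad\mathbb E_\nu[1\wedge kx]\le CH.\tag{17}$$

Also $\bar\omega\le CR$ and $\nu(x>x_0)\le CR$. Integrating the positive part of (16) and using (15), we get $\|P-\nu\|\le CR$.

*The colour paths.* Condition on a binary $G$ and on $x\le x_0$. The paths on different edges are independent. As reference law on an edge, take the normalised path expansion of $e^{|e|\mathbf A}$. On a non-external edge, this is the bridge used in $\nu^{(s)}_{k,T}$. On an external edge, it is the free chain weighted by $1/\xi_m$, where $m$ is the final colour. That weight changes the law at depths above $s$ by $O(e^{-\kappa s})$.

With $\mathbf B_t=D\Psi(u_t)$, the true path has density proportional to
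$$w=\exp\Big(-\int(\mathbf B_t)_{a_ta_t}\,dt\Big)\prod_{\text{jumps }a\to b}\Big(1-\frac{(\mathbf B_t)_{ab}}{A_{ab}}\Big)$$
relative to the reference law, where $a_t$ is its colour at depth $t$. The mean of $w$ is given by Lemma 6 for $\mathbf B_t$. The mean of $w^2$ is given by Lemma 6 for a matrix $2\mathbf B_t+O(b_t^2)$. Hence, decreasing $x_0$ if necessary,
$$\mathbb E[w^2]/(\mathbb Ew)^2=1+O(x+e^{-\kappa|e|})$$
whenever the error term is small.

In all cases, the squared Hellinger distance on the edge is thus at most $C(x+e^{-\kappa|e|})$. Squared Hellinger distances are subadditive over products. By (15) and Jensen's inequality, the mean total variation distance between the two families of paths is at most
$$C\,\mathbb E_\nu\sqrt{k(k+Y)/T}\le Ck/\sqrt T.$$
Taking $\gamma\le\kappa$ proves the second bound of the theorem.

*The lower bound.* Put $D=\|P_{\rm unif}-\nu_{k,T}\|+H$. We must show that $R\le CD$. We may assume that $H$ is small, so that $T$ is large and $\mathbb P(N_T\ge k)\asymp1/T$.

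We may also assume that $R$ is below any prescribed constant. Indeed, $R(3,T)\to0$ and $R(k+1,T)\le4R(k,T)$. So if $R$ is not small, we restrict to the first $k'\ge3$ labels, where $R(k',T)$ is a small constant. This changes the conditioning by at most $\mathbb P_T(N_T<k)\le CH$. The laws $\nu_{k,T}$ are consistent under restriction, because after rescaling time they are the limits of the uniform sample laws.

Fix a small constant $\epsilon_0$. Define $x_*\le x_0$ by $k\omega(x_*)=\epsilon_0$, and put $t_*=k/x_*$. Concavity of $\omega$ gives $R\ge c\epsilon_0H(t_*/T)$. Hence $t_*/T=o(R)$ as $R\to0$.

We have $\nu(x>x_*)\le Ct_*/T$. Under $P$, the variable $x$ is the $k$-th smallest of $N_T$ uniform marks. So Chernoff's bound and Lemma 2 give
$$P(x>x_*)\le C\,\mathbb E_T[e^{-cN_T/t_*}]\le C\,\mathbb P_T(\vartheta\le Ct_*)\le Ct_*/T.$$
Write $\langle F\rangle=\mathbb E_\nu[F(x);\,Y\ge k,\ x\le x_*]$. The substitution used for (17) shows that $\langle k\omega\rangle\asymp R$.

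Let $E$ be the set of binary genealogies with $\sum_ee^{-\kappa|e|}\le1$ in which some split has $|\boldsymbol\ell|$ at least as large as its depth. Under $\nu$, given $x$, each split has this property independently, with probability at least $c\omega(x)$. So (15) and (17) give

$$\nu(E)\ge cR-CH.\tag{18}$$

On $E\cap\{x\le x_*\}$, the density (14) is at most $C\prod_{\rm splits}(\mathbf 1-u_s)^{\boldsymbol\ell-\mathbf g}$. Each factor is at most $1$, and at most $Ce^{-cb_s|\boldsymbol\ell|}$. Since $\varrho(s)=(1+1/y)\,\sigma x/(1+\sigma xs)^2$,
$$\int_0^{n\wedge T}\varrho(s)e^{-cb_sn}\,ds\le C(1+1/y)\min\{xn,1/(xn)\}.$$
With $\omega_1(x)=\mathbb E_*[L^2\min\{xL,1/(xL)\}]$, a union bound over the splits gives
$$P(E)\le o(R)+C\,\mathbb E_\nu[(1+1/Y)\,k\omega_1(x);\,x\le x_*].$$

The function $\omega_1$ satisfies (6), and $\mathbb E_\nu[(1+1/Y)k/Y]\le C$ for $k\ge3$. So the contribution of $\{Y<k\}$ is at most a constant times that of $\{k\le Y\le2k\}$. Thus $P(E)\le o(R)+C\langle k\omega_1\rangle$.

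For $K\ge1$, we have $\omega_1\le\omega/K+\omega_2$, where $\omega_2(x)=x\,\mathbb E_*[L^3;L\le K/x]$. Fix $K$ large. Comparison with (18) yields

$$R\le CD+C\langle k\omega_2\rangle.\tag{19}$$

It remains to bound $\langle k\omega_2\rangle$ by the probability of a non-binary split. Let $P'$ and $\nu'$ be the laws $P$ and $\nu$ for $k-1$ labels. Take a binary genealogy on $[k]\setminus\{h\}$, and attach $h$ as a third block to a split of depth $s\le1/x$. By Lemma 7, the entries of $J(0,s)\mathbf 1$ are at least $c$; for bounded $s$ use $J(0,s)_{aa}\ge e^{-\alpha_as}$.

By (4) and (5), the attachment therefore multiplies the density by at least $cx(|\boldsymbol\ell|-2)/k$, after summing over the colour of the new block. Each resulting genealogy arises from at most three choices of $h$. Summing over $h$, we get
$$D\ge P(G\text{ is not binary})\ge c\,\mathbb E_{P'}\Big[x\sum_{\rm splits}(|\boldsymbol\ell|-2)\mathbf 1\{s\le1/x\};\ G\text{ is binary},\ x\le x_*\Big].$$

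Consider one of the $k-2$ splits under $\nu'$, given $x\le x_*$. Its depth is at most $1/x$ with probability at least $\sigma/(1+\sigma)$. If its litter satisfies $|\boldsymbol\ell|\le K/x$, its own factor in (14) is at least a constant $c_K>0$.

The product of the remaining factors is at least $1$ minus the right side of (16), with this split's term omitted. That error is independent of the split's litter, and its conditional mean is at most $C(\epsilon_0+R)$. So for small $\epsilon_0$ and $R$, the split contributes at least
$$c\,c_K\,\mathbb E_{\nu'}[x(|\boldsymbol\ell|-2);\,|\boldsymbol\ell|\le K/x\mid x]\ge c\,c_K(\omega_2(x)-Cx).$$

The densities of $Y$ for $k$ and $k-1$ labels are comparable on $[k,\infty)$. Also $\langle kx\rangle\le CH$ by (17), since $kx\le C$ when $x\le x_*$. Hence $\langle k\omega_2\rangle\le CD$, and (19) completes the proof. ∎

## References

[1] O. Angtuncio Hernández, S. C. Harris and J. C. Pardo. Sampling schemes of multitype continuous-time Bienaymé–Galton–Watson trees and limiting critical genealogies. arXiv:2502.04588.

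[2] O. Angtuncio Hernández, J. C. Pardo and S. C. Harris. Uniform sampling of multitype continuous-time Bienaymé–Galton–Watson trees. arXiv:2605.11264.

[3] K. B. Athreya and P. E. Ney. *Branching Processes*. Springer, 1972.

[4] E. Baake, F. Cordero, S.-M. Mellis and V. Wachtel. Critical multitype branching: a functional limit theorem and ancestral processes. arXiv:2504.21714.

[5] M. Bruno, G. Hermange and S. Trevezas. Retained genealogies and sampling thresholds in Markov branching processes. arXiv:2612.42264.

[6] F. Foutel-Rodier and E. Schertzer. Convergence of genealogies through spinal decomposition with an application to population genetics. *Probab. Theory Related Fields* 187 (2023).

[7] S. C. Harris, S. G. G. Johnston and J. C. Pardo. Universality classes for the coalescent structure of heavy-tailed Galton–Watson trees. *Ann. Probab.* 52 (2024).

[8] S. C. Harris, S. G. G. Johnston and M. I. Roberts. The coalescent structure of continuous-time Galton–Watson trees. *Ann. Appl. Probab.* 30 (2020).

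[9] E. Horton and E. Powell. Convergence to the Brownian CRT for critical branching Markov processes. arXiv:2601.05906.

[10] S. G. G. Johnston and A. Lambert. The coalescent structure of uniform and Poisson samples from multitype branching processes. arXiv:1912.00198.

[11] A. Lambert. The genealogy of a sample from a binary branching process. arXiv:1710.02220.

[12] A. Melfi and D. Viswanath. Single and simultaneous binary mergers in Wright–Fisher genealogies. *Theor. Popul. Biol.* 121 (2018).

[13] M. Notohara. The strong-migration limit for the genealogical process in geographically structured populations. *J. Math. Biol.* 31 (1993).

[14] E. Seneta. *Non-negative Matrices and Markov Chains*, 2nd ed. Springer, 1981.

[15] V. A. Vatutin. Limit theorems for critical Markov branching processes with several types of particles and infinite second moments. *Math. USSR-Sb.* 32 (1977), 215–225.
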